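# Beyond Leading Order in Hot Scalar Field Theory: Bulk Viscosity and Particle Number Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk viscosity $\zeta$ of high temperature $\lambda\phi^4$ theory is derived through next-to-leading order. The first correction to the result of Jeon and Yaffe is of relative order $\sqrt\lambda\,\ln(1/\lambda)$. It comes from the collinear splitting of hard particles, and its coefficient in the number changing rate is computed analytically. The remaining $O(\sqrt\lambda)$ terms require a thermal one-loop correction to the two-to-four amplitude, and are reduced to explicit convergent integrals. The leading order formula vanishes at a temperature $T_0\simeq16\pi m_{\rm phys}/\lambda$, and therefore fails there. Near $T_0$ the viscosity is controlled by diffusion of particle number in the logarithm of momentum. The minimum of $\zeta/T^3$ is of order $\lambda^4\ln^5(1/\lambda)$, with a coefficient found in closed form.

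## I. INTRODUCTION

A leading order calculation of a transport coefficient says little about its own accuracy. This is especially true at high temperature, where soft quanta generate corrections that are not analytic in the coupling. Jeon [1] and Jeon and Yaffe [2] obtained the leading order viscosities of a scalar field from an effective kinetic theory, and left open whether such a description can accommodate subleading terms.

For the shear viscosity, Moore [3] has since found the $O(\sqrt\lambda)$ correction, and a nearly complete next-to-leading result exists in QCD [4]. To our knowledge, the bulk viscosity is still known only at leading order, both in QCD [5] and in scalar theory, where the result of [2] remains in use [6]. The tree level two-to-four rate has been studied numerically [7], and loop corrections to kinetic equations have been formulated [8,9], but neither development has been carried through to $\zeta$. This paper supplies the next order, and also treats a range of temperature in which the known leading term is not the dominant one.

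We consider the quartic theory
$$
-{\cal L}=\tfrac12(\partial\phi)^2+\tfrac12m_0^2\phi^2+\frac{\lambda}{4!}\phi^4 , \tag{1.1}
$$
with $\lambda\ll1$ renormalized at the scale $T$, and $\beta(\lambda)=3\lambda^2/16\pi^2$. Let $m_{\rm phys}$ be the zero temperature mass and $T_0\equiv16\pi m_{\rm phys}/\lambda$. Three ranges of temperature will be relevant:

*i*) $m_{\rm phys}/\sqrt\lambda\lesssim T\ll T_0$. The mass is the main source of scale breaking.

*ii*) $T\sim T_0$. The mass and the running coupling compete, and cancel near $T_0$.

*iii*) $T\gg T_0$. Only the running coupling matters.

In all three ranges the thermal mass $m$ is $O(\sqrt\lambda\,T)$. Table I summarizes the results, which are given in full in section VI. As in [1–3], error estimates rest on perturbative power counting.

| Quantity | Leading order theory [2] | This paper |
|---|---|---|
| Relative error of $\zeta$, away from $T_0$ | $O(\sqrt\lambda\ln\lambda)$ | $O(\lambda)$, up to logarithms |
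| First relative correction | not determined | $4.2\,(m/T)\ln(T/m)$ |
| Minimum of $\zeta/T^3$ | formula vanishes | $\lambda^4\ln^5(1/\lambda)/(3\cdot2^{20}\pi^{11})$ |

TABLE I. The bulk viscosity at high temperature.

## II. BULK VISCOSITY AND PARTICLE NUMBER RELAXATION

Let $E=({\bf p}^2+m^2)^{1/2}$, let $n(E)$ be the Bose function, and put $x\equiv m/T$. Momenta of order $m$ are called soft, and those of order $T$ hard. The metric is $(-+++)$, and $G(Q)\equiv(Q^2+m^2)^{-1}$. Incoming and outgoing particles are treated together by writing
$$
\int_k\equiv\sum_{\nu=\pm1}\int\frac{d^3k}{(2\pi)^3\,2E}\,w(E),\qquad k^0=\nu E,\qquad w(E)\equiv\frac1{2\sinh(E/2T)} . \tag{2.1}
$$
When energy is conserved, a product of factors $w$ equals the usual product of factors $n$ and $1+n$. "Classical" will mean that $w$ or $n$ is replaced by $T/E$.

In variational form [5], the result of [1,2] is
$$
\zeta=\frac1T\max_A\left\{2\int\frac{d^3p}{(2\pi)^3E}\,n(1+n)\,I(p)A(p)-{\cal C}[A]\right\}, \tag{2.2}
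$$
$$
{\cal C}[A]=\frac12\sum_{r=4,6}\frac1{r!}\int_{k_1\dots k_r}(2\pi)^4\delta^4\Big(\sum k_i\Big)\,|{\cal T}_r|^2\,\Big(\sum\nu_iA(k_i)\Big)^2 . \tag{2.3}
$$
Here $I={\bf p}^2/3-v_s^2({\bf p}^2+\tilde m^2)$, where $v_s$ is the speed of sound and $\tilde m^2\equiv m^2-T^2\,dm^2/dT^2$. The amplitudes are ${\cal T}_4=\lambda$ and
$$
{\cal T}_6^{(0)}=\lambda^2\sum_{10}G(k_i+k_j+k_l), \tag{2.4}
$$
summed over partitions of the six momenta into two triples.

Elastic collisions do not damp a constant $A$, so a constant dominates (2.2). This gives $\zeta=F^2/T\Gamma$, where $F$ is the integral of the source and $\Gamma={\cal C}[1]$. For $x\to0$,
$$
\zeta_{\rm LO}=b\,\frac{\tilde m^4m^2}{\lambda^4T^3}\ln^2(\kappa x),\qquad b=5.5\times10^4,\qquad\kappa=\tfrac12e^{15\zeta(3)/2\pi^2}. \tag{2.5}
$$

To improve on this, one must examine:

*a*) corrections to $F$;

*b*) loop corrections to $\Gamma$, for which the soft expansion parameter is $\lambda T/m$;

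*c*) the contribution of hard particles to $\Gamma$;

*d*) the failure of elastic collisions to keep $A$ constant.

We first define $F$ and $\Gamma$ without reference to a leading order Boltzmann equation. Split the Hamiltonian into a free part of mass $m$ and a quartic interaction, Wick ordered in the free thermal state. No quadratic interaction remains if $m$ solves the gap equation,
$$
m^2=m_{\rm phys}^2+\frac{\lambda T^2}{24}-\frac{\lambda Tm}{8\pi}, \tag{2.6}
$$
in which terms of relative order $\lambda\ln\lambda$ are omitted.

The $1\leftrightarrow3$ and $0\leftrightarrow4$ vertices cannot conserve energy, so a unitary transformation removes them [10]. Doing the same with all nonresonant number changing terms through third order gives
$$
H=H_c+W,\qquad[H_c,N]=0,
$$
where $N$ counts the transformed quanta. The operator $W$ begins with $2\leftrightarrow4$ terms at order $\lambda^2$. Eight-particle terms first appear at order $\lambda^3$.

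On times short compared with the relaxation time of $N$, the fluid equilibrates under $H_c$ at some chemical potential $\alpha T$. Linear response in $W$ gives a production rate $-\Gamma\alpha$ per unit volume, with
$$
\Gamma=\frac1{2\,{\rm Vol}}\int dt\,\langle\dot N(t)\dot N(0)\rangle_{H_c},\qquad\dot N=i[W,N]. \tag{2.7}
$$

The viscosity now follows from the Mandelstam–Leontovich argument [11]. Let $\rho$, $s$ and $\varepsilon$ be the densities of $N$, entropy and energy. From $ds=d\varepsilon/T-\alpha\,d\rho$ one has $(\partial T^{-1}/\partial\alpha)_\varepsilon=(\partial\rho/\partial\varepsilon)_\alpha$. Since $d{\cal P}=s\,dT+\rho\,d(\alpha T)$, the pressure at $\alpha=0$ obeys
$$
\Big(\frac{\partial{\cal P}}{\partial\alpha}\Big)_\varepsilon=T\Big(\rho-s\frac{d\rho}{ds}\Big)\equiv F, \tag{2.8}
$$
where $d\rho/ds$ is taken along the equilibrium curve.

In a slow expansion, $\dot s=-s\,\nabla\!\cdot\!{\bf u}$ and $\dot\rho+\rho\,\nabla\!\cdot\!{\bf u}=-\Gamma\alpha$. Hence $\alpha=-F\,\nabla\!\cdot\!{\bf u}/T\Gamma$, and the pressure shift $F\alpha$ yields
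$$
\zeta=\frac{F^2}{T\,\Gamma}. \tag{2.9}
$$
This holds up to effect (*d*), which is computed in section V.

To first order in the interaction, $\rho$ and $s$ are those of an ideal gas with the mass (2.6). Write $\rho=T^3f(x)$ and $s=T^3g(x)$. Using $T\,dx/dT=-\tilde m^2/mT$, Eq. (2.8) becomes
$$
F=v_s^2\,\tilde m^2T^2\,\frac{f'-fg'/g}{x}.
$$
The required expansions, each with relative error $x^2$ up to logarithms, are
$$
f=\frac{\zeta(3)}{\pi^2},\quad f'=-\frac{x}{2\pi^2}\ln\frac2x,\quad g=\frac{2\pi^2}{45},\quad g'=-\frac x6+\frac{x^2}{4\pi},\quad v_s^2=\frac13 .
$$
Therefore
$$
F=-\frac{\tilde m^2T^2}{6\pi^2}\left[\ln\frac1{\kappa x}+\frac{45\zeta(3)}{4\pi^3}\,x\right], \tag{2.10}
$$
and differentiating (2.6) gives
$$
\tilde m^2=\frac{m_{\rm phys}^2-\beta(\lambda)\,(T^2/48-Tm/16\pi)}{1+\lambda T/16\pi m}. \tag{2.11}
$$

Second order terms change $f$ and $g$ by $\lambda^2$ times logarithms of $x$. Their dependence on $x$ affects $F$ at relative order $\lambda^2/x^2=O(\lambda)$. Their running adds $O(\lambda^3T^4)$, which matters only close to $T_0$.

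The running coupling enters (2.11) with a negative sign. The opposite sign is printed in [2], which is harmless in ranges (*i*) and (*iii*). In range (*ii*), however, $F$ passes through zero at $T=T_0[1+O(\sqrt\lambda)]$. By (2.8), this is the temperature at which $\rho/s$ is stationary.

## III. DIAGRAMMATIC EVALUATION OF THE NUMBER CHANGING RATE

At order $\lambda^4$, Eq. (2.7) is the golden rule for the amplitude (2.4). Two kinds of term arise at order $\lambda^5$. One of the six-particle operators may be taken at order $\lambda^3$, or one elastic vertex may be inserted between the two operators. Wick ordering excludes both tadpoles and the interference of six- and eight-particle operators. No two propagators carry the same momentum, so there are no pinch singularities.

The inserted vertex rescatters two of the six particles, with a principal value energy denominator. The two kinds of term thus combine into the interference of the tree amplitude with the real part of the one-loop amplitude:
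$$
\Gamma=\frac1{1440}\int_{k_1\dots k_6}(2\pi)^4\delta^4\Big(\sum k_i\Big)\Big(\sum\nu_i\Big)^2\left[\big({\cal T}_6^{(0)}\big)^2+2\,{\cal T}_6^{(0)}\,{\rm Re}\,{\cal T}_6^{(1)}\right]. \tag{3.1}
$$

The thermal part of ${\rm Re}\,{\cal T}_6^{(1)}$ is a forward tree amplitude, with one additional particle, integrated against $n(E)$. On-shell tree amplitudes are unaffected by the unitary transformation, and there is no wave function renormalization at $O(\lambda)$. Covariant rules may therefore be used. They give
$$
{\cal T}_6^{(1)}=-\frac{\lambda^3}2\sum_{10}G(k_i+k_j+k_l)\sum_6B(P)-\lambda^3\sum_{15}C(P_1,P_2,P_3). \tag{3.2}
$$
The inner sum runs over the momenta $P$ of the six pairs that lie within one of the two triples. The last sum runs over partitions of the six momenta into three pairs, with momenta $P_1,P_2,P_3$.

The bubble and triangle are dominated by classical loop momenta, for which
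$$
B=2\int_q\frac1{P^2+2q\cdot P},\qquad C=\sum_{\rm cyclic}\int_q\frac1{(P_1^2+2q\cdot P_1)(P_3^2-2q\cdot P_3)} . \tag{3.3}
$$
The omitted quantum parts are corrections of relative order $\lambda\ln\lambda$.

These expressions need no further prescription. A tree propagator cannot go on shell, since that would require a $1\to3$ decay. Terms with two thermal factors contribute to the real part only if all three lines of a triangle are on shell. Each vertex would then be an elastic collision, and the process could not change $N$.

Both loops follow from the classical integral
$$
J(a,K)\equiv{\rm Re}\int_q(a+2q\cdot K+i0)^{-2}.
$$
The angular integration gives
$$
J=-\frac T{8\pi^2|{\bf K}|}\,{\rm P}\!\!\int_{-\infty}^\infty\frac{k\,dk}{k^2+m^2}\,\frac{a+2k|{\bf K}|}{(a+2k|{\bf K}|)^2-4(k^2+m^2)K_0^2}.
$$
Close the contour in the upper half plane. The pole at $k=im$ always contributes, while the last denominator contributes only if its zeros are complex. The result is
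$$
J=\frac{Tm}{4\pi Z}\left[{\rm Re}\Big(1-\frac Z{4m^2K_0^2}\Big)^{-1/2}-1\right],\qquad Z\equiv a^2+4m^2{\bf K}^2 . \tag{3.4}
$$

Integrating over $a$ gives the bubble,
$$
{\rm Re}\,B=\frac T{4\pi|{\bf P}|}\times\begin{cases}\arctan\big(P^2/2m|{\bf P}|\big),&P^2>0,\\[2pt]\arctan\big(2m|{\bf P}|/|P^2|\big),&P^2\le-4m^2 .\end{cases} \tag{3.5}
$$
In both cases it lies between $0$ and $T/8\pi m$. A Feynman parameter gives the triangle,
$$
{\rm Re}\,C=\sum_{\rm cyclic}\int_0^1d\xi\;J\big(\xi P_1^2+(1-\xi)P_3^2,\ \xi P_1-(1-\xi)P_3\big). \tag{3.6}
$$

With classical weights, the two terms of (3.1) equal $\gamma_0\lambda^4T^6/m^2$ and $\gamma_2\lambda^5T^7/m^3$. This defines the pure numbers $\gamma_0$ and $\gamma_2$; convergence is checked in the next section. Comparison with (2.5) shows that $\gamma_0=1/(36\pi^4b)$.

Two-loop terms, thermal widths and eight-particle processes carry a further factor $\lambda T/m$. The on-shell poles of eight-particle amplitudes describe successive collisions, which (2.2) already includes.

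## IV. HARD PARTICLES AND THE LOGARITHMIC CORRECTION

Expanding $w$ about $T/E$ at soft momenta produces only even powers of $x$. An odd power can arise only from the high energy tail of the classical integral. To examine this tail, define
$$
R_a(Q)\equiv\int_{k_1k_2k_3}(2\pi)^4\delta^4\Big(Q-\sum k_i\Big)\,\delta_{a,\sum\nu_i},\qquad a=\pm1,\pm3 .
$$
The ten squared terms in $({\cal T}_6^{(0)})^2$ contribute
$$
\frac{\lambda^4}{144}\int\frac{d^4Q}{(2\pi)^4}\,G(Q)^2\sum_{a,a'}(a-a')^2R_a(Q)R_{a'}(Q) \tag{4.1}
$$
to $\Gamma$. By the Schwarz inequality, they also control the interference terms.

Suppose that $Q$ has components of size $p\gg m$, and ignore logarithms. Then $R_a\sim T^3/p$ and $G\sim p^{-2}$, so this region contributes $\lambda^4T^6/p^2$.

Near the future light cone $G$ is larger, but there only $R_1$ keeps its size. Phase space reduces $R_3$ and $R_{-1}$ by $|Q^2|/p^2$. Since $a\ne a'$, the estimate is unchanged, and the past light cone is similar. Hard $Q$ therefore matters only at relative order $x^2$.

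For soft $Q$, the function $R_1$ has a slower tail. A hard particle of momentum $p\,\hat{\bf v}$ can absorb $Q$ and split collinearly into energies $k$ and $p-k$. These are the kinematics that Moore identified for the shear viscosity [3]. The process is allowed if $Q^0>\hat{\bf v}\cdot{\bf Q}$. Let $\theta_+(Q)$ be the fraction of directions $\hat{\bf v}$ satisfying this condition. The two-body phase space is $dk/8\pi p$, so
$$
R_1\supset\frac{3\,\theta_+(Q)}{32\pi^3}\int dp\int dk\;w(p)\,w(k)\,w(p-k). \tag{4.2}
$$

Classically this is a tail of the form $dp\,\ln(p/m)/p^2$. The logarithm comes from the ends of the $k$ integral, where a splitting that emits a soft particle still changes $N$. Terms of order $x$ thus have either three or two hard legs, all at one vertex. We separate these cases by a cutoff $m\ll\Lambda\ll T$.

*Three hard legs.* Only one propagator in (2.4) is soft, so interference is suppressed by a power of $x$. For $p\gg\Lambda$,
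$$
\int_\Lambda^{p-\Lambda}dk\,w(k)w(p-k)=2T\,w(p)\ln\frac T{\Lambda w(p)} .
$$
The difference between the Bose and classical tails is given by
$$
\int_0^\infty dp\left[w^2\ln\frac T{\Lambda w}-\frac{T^2}{p^2}\ln\frac p\Lambda\right]=-\frac T2\Big(\ln\frac T\Lambda+1\Big).
$$
Thus $\delta R_1=-(3T^2/32\pi^3)\,\theta_+\,[\ln(T/\Lambda)+1]$.

In (4.1) there are two choices of vertex and two signs of $a$, and $(a-a')^2=4$. Hence
$$
\delta\Gamma_3=-\frac{\lambda^4T^2}{96\pi^3}\,S\,\Big(\ln\frac T\Lambda+1\Big),\qquad S\equiv\int\frac{d^4Q}{(2\pi)^4}\,G^2\,\theta_+\,(R_3+R_{-1})_{\rm cl}. \tag{4.3}
$$

*Two hard legs.* Now a hard particle scatters almost forward, exchanging a soft momentum $K=k_1+\dots+k_4$ with the other legs. Integration over this pair gives $\theta(K^2)\int dp\,w^2/8\pi|{\bf K}|$. There are 30 choices of pair, and $\int dp\,(w^2-T^2/p^2)=-T/2$. Therefore
$$
\delta\Gamma_2=-\frac{\lambda^4T}{384\pi}X(\Lambda),\qquad X(\Lambda)\equiv\int^{\rm cl,\ E_i<\Lambda}_{k_1\dots k_4}\Big(\sum\nu_i\Big)^2\frac{\theta(K^2)}{2|{\bf K}|}\Big[\sum_{j=1}^4G(K-k_j)\Big]^2 . \tag{4.4}
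$$

When a single $k_j$ becomes large, only the corresponding squared term survives. There are four choices of $j$ and two signs, each contributing $4S\,T\,dk/8\pi^2k$. So $X\to(4TS/\pi^2)\ln\Lambda$, and the cutoff cancels between (4.3) and (4.4), as it must. The sum is
$$
\delta\Gamma_3+\delta\Gamma_2=\frac{\lambda^4T^5}m\Big[-\gamma_L\ln\frac1x+\gamma_1\Big], \tag{4.5}
$$
where, with $m=T=1$ in the classical integrals,
$$
\gamma_L=\frac S{96\pi^3},\qquad\gamma_1=-\gamma_L-\lim_{\Lambda\to\infty}\left[\frac{X(\Lambda)}{384\pi}-\gamma_L\ln\Lambda\right]. \tag{4.6}
$$

The same counting shows that $\gamma_2$ is finite. The bubbles are bounded, so those terms converge together with the tree integral. If a pair momentum has size $p\gg m$, Eq. (3.6) scales at most as $T/m^2p$, while the integral of $|{\cal T}_6^{(0)}|$ over such momenta is $O(\lambda^2T^6)$. If all pair momenta are soft, hard legs occur only in forward pairs, each with weight $dp/p^2$. The one-loop term therefore converges as a power, and contributes no logarithm at relative order $\sqrt\lambda$.

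**Evaluation of $S$.** By rotational invariance, $\theta_+$ may be replaced by $\theta(Q^0-Q^3)$. For each on-shell momentum define
$$
z\equiv k^0-k^3,\qquad\boldsymbol\ell\equiv({\bf k}_\perp,z),\qquad D\equiv\boldsymbol\ell^2+m^2 .
$$
Then ${\rm sgn}\,z=\nu$ and $k^0=D/2z$. The classical measure becomes $T\int d^3\ell/[(2\pi)^3D]$, which is a three-dimensional Euclidean propagator. A related light-cone reduction was used by Caron-Huot [12].

Introduce a fourth vector, with label $j$, so that the four $\boldsymbol\ell_i$ sum to zero. Then $G(Q)^{-1}=z_j\Delta$, where $\Delta\equiv\sum_{i=1}^4D_i/z_i$. In every term of $S$, three of the $z_i$ have one sign and the remaining one has the other. Setting $m=T=1$, we have $S=I_4+3I_1$, with
$$
I_j=\int_{z_1,z_2,z_3>0}\ \prod_{i=1}^3\frac{d^3\ell_i}{(2\pi)^3}\ \frac1{(z_j\Delta)^2}\prod_{i\ne j}\frac1{D_i}. \tag{4.7}
$$

Here $\Delta>0$, so we may write $\Delta^{-2}=\int_0^\infty\tau\,d\tau\,e^{-\tau\Delta}$. Put $u_j=\tau/z_j$, and for $i\neq j$ use
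$$
D_i^{-1}e^{-\tau D_i/z_i}=\int_{\tau/z_i}^\infty du_i\,e^{-u_iD_i}.
$$
The momentum integrals become Gaussian:
$$
I_j=(4\pi)^{-9/2}\int d^4u\;|u_j|\,e^{-\sum u_i}\,U^{-3/2}\,\Pi_j(u),\qquad U\equiv u_1u_2u_3u_4\sum_iu_i^{-1}. \tag{4.8}
$$
The domain is $u_1,u_2,u_3,U>0$, with $u_4<0$ when $j=4$.

The factor $\Pi_j$ is a probability for the Gaussian variables $y_i=u_iz_i$, whose covariance is proportional to $u_i\delta_{il}-(\sum u^{-1})^{-1}$. The event for $\Pi_4$ is $y_4<y_1,y_2,y_3$. The event for $\Pi_1$ is $\max(0,y_4)<y_1<y_2,y_3$, where the maximum equals $y_4$ if $u_4<0$ and $0$ if $u_4>0$.

Three centered Gaussian variables with correlation coefficients $c_1,c_2,c_3$ are all positive with probability $(\pi/2+\sum\arcsin c_i)/4\pi$. For any triple of parameters define
$$
V=u_iu_k+u_ku_l+u_lu_i,\qquad\alpha_{i;kl}=\arctan(u_i/\sqrt V),\qquad\bar\alpha=\tfrac\pi2-\alpha .
$$
The three angles of a triple sum to $\pi/2$. One finds
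$$
\begin{aligned}
4\pi\Pi_4&=\tfrac\pi2+\alpha_{4;12}+\alpha_{4;13}+\alpha_{4;23},\\
4\pi\Pi_1&=-\bar\alpha_{1;23}+\begin{cases}\bar\alpha_{1;24}+\bar\alpha_{1;34},&u_4<0,\\ \alpha_{2;1B}+\alpha_{3;1B'},&u_4>0,\end{cases}
\end{aligned} \tag{4.9}
$$
where $u_B^{-1}=u_3^{-1}+u_4^{-1}$ and $u_{B'}^{-1}=u_2^{-1}+u_4^{-1}$.

Apart from those containing $B$ or $B'$, each term depends on only three parameters. The integral over the fourth gives $\Gamma(-\tfrac12)V^{-3/2}e^{u_iu_ku_l/V}$. We define this by continuation in the exponent of $U$, which is legitimate because the full integral converges.

Set $r_i=u_i/\sqrt V=\tan\alpha_i$. The measure is then $2V\,d\sqrt V\,dr_i\,dr_k/(r_i+r_k)$, and the exponent is $-\sqrt V(1+r_i^2)(1+r_k^2)/(r_i+r_k)$. Integrating over $\sqrt V$ leaves
$$
\int d^4u\;u_i\,e^{-\sum u}\,U^{-3/2}\,h(\alpha_i)=-4\sqrt\pi\int d\alpha_i\,d\alpha_k\,\tan\alpha_i\;h(\alpha_i).
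$$
The range of $\alpha_k$ has length $\pi/2-|\alpha_i|$, except in the terms $\bar\alpha_{1;24}$ and $\bar\alpha_{1;34}$, where it has length $\alpha_1$. It follows that
$$
512\pi^5I_4=\int_0^{\pi/2}d\alpha\,\big(\tfrac\pi2-\alpha\big)\big(3\alpha-\tfrac\pi2\big)\tan\alpha=\tfrac{21}8\zeta(3)-\tfrac{\pi^2}4\ln2, \tag{4.10}
$$
$$
512\pi^5I_1=2Y-512\pi^5I_4, \tag{4.11}
$$
where $Y$ is the contribution of $\alpha_{2;1B}$.

To compute $Y$, use $U=(u_3+u_4)V_{12B}$ and the identity
$$
\int du_3\,du_4\,\frac{e^{-u_3-u_4}}{(u_3+u_4)^{3/2}}\,h(u_B)=2\sqrt\pi\int_2^\infty dM\int du_B\,e^{-M^2u_B}h(u_B).
$$
The same change of variables then gives
$$
Y=\int_{r_1r_2<1}dr_1\,dr_2\int_2^\infty dM\,\frac{r_1\arctan r_2}{(r_1+r_2)^2+M^2(1-r_1r_2)} ,
$$
with $r_1,r_2>0$.

Substitute $r_{1,2}=(\sin\psi\pm\sin\varphi)/\cos\varphi$, with $|\varphi|<\psi<\pi/2$. After the $M$ integral, the integrand is $\psi\,(\sin\psi+\sin\varphi)\arctan r_2/(\sin\psi\cos^2\varphi)$. Integration by parts in $\varphi$ yields
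$$
\begin{aligned}
Y=\int_0^{\pi/2}d\psi\;\psi\,\Big[&\frac{1+\sin^2\psi}{\sin\psi\cos^2\psi}\ln\frac{1+\sin\psi}{1-\sin\psi}-\frac{3+\sin^2\psi}{2\cos^2\psi}\ln(1+4\tan^2\psi)\\
&-\cot\psi\,\arctan(2\tan\psi)\Big].
\end{aligned} \tag{4.12}
$$

The terms singular as $1/\cos^2\psi$ may be integrated by parts, and the rest expanded in Fourier series. With $v_k\equiv\sum_{j>k,\ j\ {\rm odd}}j^{-2}$ and $\chi_r\equiv\sum_{j\ {\rm odd}}3^{-j}j^{-r}$,
$$
\begin{aligned}
Y={}&4\sum_{k\ge0}\frac{(-1)^kv_k}{2k+1}-\sum_{k\ge1}\frac{v_{k-1}+v_k}{2k\,3^k}+\frac{\pi^2}8\ln\frac34+\frac{21}{16}\zeta(3)-\frac{\pi^2}4\\
&-2\ln^22-{\rm Li}_2(\tfrac34)+2\chi_2+\tfrac12\chi_3=2.1834 .
\end{aligned} \tag{4.13}
$$
The first two terms are $4.7850$ and $-0.2602$. Finally,
$$
512\pi^5S=6Y-\tfrac{21}4\zeta(3)+\tfrac{\pi^2}2\ln2=10.210 . \tag{4.14}
$$

## V. EFFECTIVE DIFFUSION OF PARTICLE NUMBER

The source in (2.2) is spread evenly over $\ln p$ between $m$ and $T$, whereas particle number changes mainly at the soft end. Elastic collisions must carry the excess across this interval, much as they carry it to soft momenta in QCD [5]. Let $y=\ln(p/m)$ and $L=\ln(1/x)$.

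Inside the interval, the particles are massless and classical. Performing the angular integrals in (2.3) gives
$$
{\cal C}_{\rm el}=\frac{\lambda^2T^4}{1024\pi^5}\int dp_1dp_2dp_3\,\frac{\min(p_i)}{p_1p_2p_3p_4}\,(A_1+A_2-A_3-A_4)^2, \tag{5.1}
$$
with $p_4=p_1+p_2-p_3>0$. The nonrelativistic analogue of this operator was analyzed in [13].

Expand the square and integrate over the unused energy. The coefficient of $A_1(A_1+A_2)$ involves $\omega(p_2/p_1)$, and that of $A_1A_3$ involves $\omega(-p_3/p_1)$, where
$$
\omega(t)\equiv\frac{\ln|1+t|}t-\frac{\ln|t|}{1+t}.
$$
Explicitly,
$$
{\cal C}_{\rm el}=\frac{\lambda^2T^4}{128\pi^5}\int dy\,A(p)\int_0^\infty dt\,\Big\{\omega(t)\,[A(p)+A(tp)]-\omega(-t)\,A(tp)\Big\}.
$$
For $t=e^{\pm u}$ with $u>0$, one has
$$
t\,[\omega(-t)-\omega(t)]=\sum_{j\ge1}e^{-2ju}\Big(\frac1j+2u\Big)\equiv h(u).
$$
Moreover, $\int_0^\infty\omega\,dt=\pi^2/3=2\int_0^\infty h\,du$. Therefore
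$$
{\cal C}_{\rm el}=\frac{\lambda^2T^4}{128\pi^5}\int dy\int_0^\infty du\;h(u)\,[A(y+u)-A(y)]^2 . \tag{5.2}
$$

The kernel is positive and decays exponentially, so it describes a random walk in $y$ with steps of order one. Its second moment is $\int_0^\infty u^2h\,du=\pi^4/90$. On the scale $L\gg1$, the collision term thus reduces to
$$
{\cal C}[A]=\Gamma A(0)^2+\sigma\int_0^Ldy\,A'(y)^2,\qquad\sigma=\frac{\lambda^2T^4}{11520\,\pi}. \tag{5.3}
$$
Inelastic contributions to the gradient term are smaller by a factor $\Gamma/\sigma=O(\lambda)$.

Let $j(y)$ be the integral of the source over momenta above $me^y$. The linear term in (2.2) is then $2FA(0)+2\int jA'\,dy$. Maximizing gives
$$
\zeta=\frac{F^2}{T\Gamma}+\frac1{T\sigma}\int_0^Ldy\;j(y)^2,\qquad j(y)=-\frac{T^2}{6\pi^2}\int_y^Ldy'\,\tilde m^2(y'). \tag{5.4}
$$
The two ends of the interval, including the hard source proportional to $v_s^2-\frac13$, correct the second term at relative order $1/L$.

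Away from $T_0$, $\tilde m^2$ is independent of momentum, and the second term equals $320\,\tilde m^4L^3/(3\pi^3\lambda^2T)$. This is a correction of relative order $\lambda L$, which justifies (2.9) at next-to-leading order.

Near $T_0$, the momentum dependence of $\tilde m^2$ must be kept. For a dispersion relation $E^2=p^2+\Sigma(p,T)$, the source is [5]
$$
\frac IE=\frac p3\frac{\partial E}{\partial p}-v_s^2\Big(E-T\frac{\partial E}{\partial T}\Big).
$$
This amounts to replacing $\tilde m^2$ by
$$
\tilde m^2(p)=\Sigma-\tfrac12(p\,\partial_p+T\partial_T)\Sigma. \tag{5.5}
$$

Momentum dependence first enters through the sunset graph. Its real part is
$$
-\frac{\lambda^2}2\int_q{\rm Re}\,\big[\tfrac12B(p+q)+B_{\rm vac}(p+q)\big],
$$
with $n$ in place of $w$.

For $p\gg m$, Eq. (3.5) reduces to $T/8|{\bf P}|$ at spacelike momenta and to zero at timelike momenta. The first term is therefore
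$$
-\frac{\lambda^2T^2}{128\pi^2}\int^T\frac{dq}{\max(p,q)} .
$$
In the second term $q$ is hard, $\int_q1=T^2/12$, and $B_{\rm vac}\simeq\ln(T/p)/16\pi^2$. This gives $-(\lambda^2T^2/384\pi^2)\ln(T/p)$. Together,
$$
\Sigma=m^2-\frac{\lambda^2T^2}{96\pi^2}\ln\frac Tp+O(\lambda^2T^2). \tag{5.6}
$$
The coefficient agrees with the known static two-loop mass divergence, as locality requires [14].

In (5.5), a term of the form $\lambda^2T^2$ times a function of $p/T$ survives only through the running of $\lambda$. Hence
$$
\tilde m^2(p)={\rm const}+\frac{\lambda^3T^2}{512\pi^4}\ln\frac Tp . \tag{5.7}
$$

No other correction competes with this logarithm. The exact source is the trace of the stress tensor, so any other $O(\lambda^2)$ correction to the kinetic equation comes with a scale breaking factor of order $\lambda$. It can change $\tilde m^2(p)$ by $O(\lambda^3T^2)$.

In the scale invariant interval, an extra logarithm would require a divergence of the classical theory. Infrared regions are suppressed by the measure $T\,d^3q/q^2$. At this order the only ultraviolet divergences are mass terms [14], which (5.6) includes. Finally, the direct contribution of $\beta(\lambda)\phi^4$ to the Kubo formula is $\beta(\lambda)^2/T$ times the elastic phase space. This is only $O(\lambda^4T^3L)$.

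## VI. RESULTS FOR THE BULK VISCOSITY

Combining (2.9), (2.10), (3.1) and (4.5) gives the next-to-leading order bulk viscosity,
$$
\boxed{\ \zeta=\frac{\tilde m^4m^2}{36\pi^4\lambda^4T^3}\;\frac{\big[\ln(1/\kappa x)+45\zeta(3)\,x/4\pi^3\big]^2}{\gamma_0-\gamma_L\,x\ln(1/x)+\gamma_1x+\gamma_2\,\lambda/x}\ } \tag{6.1}
$$
with $m$ and $\tilde m$ given by (2.6) and (2.11). The relative error is $O(\lambda)$ up to logarithms. The formula holds for all $T\gtrsim m_{\rm phys}/\sqrt\lambda$, provided $|T/T_0-1|$ is not small.

The coefficient of the logarithm is
$$
\gamma_L=\frac{6Y-\frac{21}4\zeta(3)+\frac{\pi^2}2\ln2}{49152\,\pi^8}=2.189\times10^{-8}. \tag{6.2}
$$
The constant $\gamma_1$ is given by (4.4) and (4.6). The constant $\gamma_2$ is the classical integral of the second term in (3.1), with the amplitude (3.2) and the loop functions (3.5) and (3.6). We have not evaluated these two convergent integrals numerically.

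The first correction does not depend on them. Using the published value of $b$, for which $\gamma_0=5.2\times10^{-9}$, we find
$$
\frac\zeta{\zeta_{\rm LO}}=1+4.2\,\frac mT\ln\frac Tm+O(\sqrt\lambda). \tag{6.3}
$$
For $T\gg m_{\rm phys}/\sqrt\lambda$ this becomes
$$
\frac\zeta{\zeta_{\rm LO}}=1+0.43\,\sqrt\lambda\,\ln\frac1\lambda+O(\sqrt\lambda). \tag{6.4}
$$
The numbers $4.2$ and $0.43$ inherit the uncertainty of $b$, while (6.2) does not.

The terms $\gamma_L$ and $\gamma_1$ are implicit in the phase space integral of [2] when full Bose factors are kept. They were not extracted there, and the error quoted for (2.5) lacks the logarithm. The term $\gamma_2$ lies outside the kinetic theory of [2] altogether.

It remains to find the minimum in range (*ii*). The constant in (5.7) passes through zero as $T$ crosses $T_0$. Since $\Gamma L/\sigma\ll1$, Eq. (5.4) is minimized, up to relative order $\lambda L$, by choosing $T$ so that $F=0$. At that temperature
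$$
\tilde m^2(y)=\frac{\lambda^3T^2}{512\pi^4}\Big(\frac L2-y\Big),\qquad j(y)=\frac{\lambda^3T^4}{6144\,\pi^6}\,y\,(L-y).
$$
The expansion creates an excess of particles in one half of the interval and an equal deficit in the other. Elastic diffusion alone restores equilibrium.

Using $\int_0^Ly^2(L-y)^2dy=L^5/30$ and $L\simeq\frac12\ln(1/\lambda)$, we obtain
$$
\boxed{\ \min_T\frac\zeta{T^3}=\frac{\lambda^4\ln^5(1/\lambda)}{3\cdot2^{20}\,\pi^{11}}\left[1+O\!\Big(\frac1{\ln(1/\lambda)}\Big)\right]\ } \tag{6.5}
$$
Diffusion dominates over number changing reactions in a window of relative width $(\lambda L)^{3/2}$ about the zero of $F$.

## VII. CONCLUSIONS

Three features of this calculation deserve emphasis:

*a*) A quasiparticle description of the bulk viscosity survives at next-to-leading order. It requires the self-consistent mass and a number changing amplitude that depends on the medium through one thermal loop. This settles, at this order and for the quartic theory, the question left open in [2].

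*b*) Although the number changing rate is dominated by soft particles, its first correction comes from hard ones. The correction is enhanced by a logarithm and has a large coefficient. Equation (6.3) should be regarded as an asymptotic statement, since the non-logarithmic terms may be comparable at moderate coupling.

*c*) The slowest relaxation process does not always determine the bulk viscosity. Near $T_0$ the expansion does not excite the slow mode. The ratio of bulk to shear viscosity then falls to $O(\lambda^6\ln^5(1/\lambda))$, well below the $O(\lambda^3)$ lower end quoted in [2].

Several tasks remain. Numerical evaluation of $\gamma_1$ and $\gamma_2$ would show how small $\lambda$ must be for (6.1) to be accurate. Cubic interactions, which allow collinear splitting at a single vertex, require a separate analysis. At relative order $\lambda$, thermal widths, eight-particle processes and elastic diffusion all enter together, and it is not known whether a kinetic description remains adequate there.
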